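\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\roi}{\mathcal{O}_F}
\newcommand{\m}{\mathfrak{m}_F}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\CG}{\mathbb{C}(\Gamma)}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\res}[1]{\overline{#1}}
\newcommand{\Char}[1]{\operatorname{char}_{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}

\title[Integration on varieties over higher local fields]
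{Integration on Varieties over Higher Local Fields of Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S80 (primary), 28C10, 20G25, 03C20 (secondary)}

\begin{document}

\begin{abstract}
We treat non-linear change of variables and Fubini's theorem for the integral of Fesenko and Morrow, in any number of variables and any characteristic. The integral extends canonically to every smooth affine variety. No extension of it satisfies Fubini's theorem over the field itself. However, every non-archimedean higher local field has an extension with the same residue field over which the integral extends to a positive integral on all smooth varieties, with Fubini's theorem for all smooth morphisms. Fourier transforms and convolution on algebraic groups are then considered.
\end{abstract}

\maketitle

\subsection*{Introduction}

A higher local field $F$ is not locally compact, but it carries a translation-invariant measure, due to Fesenko \cite{F1} \cite{F2}. Morrow \cite{M1} obtained the corresponding integral for any valuation field whose residue field $K$ is a local field, by lifting functions from $K$. Its values lie in the field $\CG$, where $\Gamma$ is the value group.

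To use this integral in representation theory one must be able to change variables non-linearly and to interchange the order of integration. This is the last problem posed in \cite{M1}. Linear changes of variables, and hence $\mathrm{GL}_n$, are treated in \cite{M2}; see also Waller \cite{Wa}. Ma and Zhu \cite{MZ} have recently measured the cosets of small congruence subgroups in any smooth algebraic group, with a change of variables formula for sufficiently small balls. When $K$ has characteristic zero, a general theory is provided by Hrushovski and Kazhdan \cite{HK}.

When $K$ has characteristic $p$ there is, to my knowledge, no such theory. This case includes all the fields attached to surfaces over finite fields and to vertical curves on arithmetic surfaces. Moreover, Morrow \cite{M3} found that Fubini's theorem then fails for the substitution $(x,y)\mapsto(x,y-t^{-1}x^p)$, and he suggested in \cite{M1} that the measure might need to be refined. We construct such a refinement. The paper proceeds as follows.

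We first show that change of variables needs no refinement (theorem \ref{thm_change}). Every smooth affine variety over $F$ with a gauge form carries a canonical $\CG$-valued integral, preserved by all isomorphisms. This gives invariance under all polynomial automorphisms of $F^d$, and a Haar integral on every linear algebraic group. The proof extends the linear independence argument of \cite{M1} from fractional ideals to smooth affine models.

Next we show that Fubini's theorem cannot be repaired by admitting more functions on $F$ (theorem \ref{thm_obstruction}). In four variables there is an obstruction even when $K$ has characteristic zero. So the field itself must be enlarged.

The main result is theorem \ref{thm_main}. Let $F$ be any non-archimedean higher local field. Then there are a valuation field $\bF\supset F$ with the same residue field $K$, an ordered field $\bR\supset\mathbb{R}(\Gamma)$, and a positive integral with values in $\bR(\sqrt{-1})$ on the $\bF$-points of every smooth variety. The measurable functions form an algebra containing the characteristic functions of all semialgebraic sets. Change of variables holds for all \'etale maps and Fubini's theorem for all smooth maps. Lifts of Schwartz--Bruhat functions keep the integrals given to them by Fesenko and Morrow. In particular, the conjecture on repeated integrals in \cite{M3} is true over $\bF$, in any number of variables. In the counterexample above, a fibre which has measure zero in $F$ has measure of order $|t|^{1/p}$ in $\bF$, and this restores the missing mass exactly.

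The method is to specialise finitely generated subrings of $F$ to ordinary local fields and to pass to an ultraproduct. Once the specialisations exist (proposition \ref{prop_specialise}), the formal properties are inherited from Haar measure. The idea of regarding the formal variable as a nonstandard infinitesimal is not new: it is suggested by Fesenko, and a comparison with $p$-adic integrals is used in characteristic zero in \cite{HK}. In mixed characteristic our specialisations are highly ramified $p$-adic fields, in the spirit of Krasner and Deligne \cite{D}. Geometrically they are curves highly tangent to a divisor, as in Zhukov's ramification theory \cite{Z}.

The refined integral depends on choices, and I have not been able to describe the measure of a general semialgebraic set in characteristic $p$. This limitation is discussed in section \ref{sec_further}. Theorems \ref{thm_change} and \ref{thm_obstruction} and corollary \ref{cor_scissors} do not involve these choices. The standard results which we quote are stated in the appendix.

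\subsection*{Notation}
Let $F$ be a field with a henselian valuation $\nu:F^\times\to\Gamma$, ring of integers $\roi$ and maximal ideal $\m$, whose residue field $K$ is a local field. Reduction is denoted by an overline. As in \cite{M1}, we fix a homomorphism $\gamma\mapsto t(\gamma)$ splitting $\nu$, and we assume that $\Gamma$ has a least positive element $1$.

$\CG$ is the field of fractions of the group algebra of $\Gamma$, whose basis is written $X^\gamma$. We abbreviate $t=t(1)$ and $X=X^1$. The absolute value of $a\in F^\times$ is
\[|a|=\bigl|\res{a\,t(-\nu(a))}\bigr|_K\,X^{\nu(a)}.\]

From section \ref{sec_obstruction} onwards $K$ is non-archimedean, with integers $O_K$ of measure one and residue field $\mathbb{F}_q$. Let $O_F\subset\roi$ be the preimage of $O_K$, and let $\pi\in O_F$ lift a prime of $K$. Then $O_F$ is a valuation ring with maximal ideal $\pi O_F$, and
\[\roi=O_F[\pi^{-1}],\qquad \m=\textstyle\bigcap_n\pi^nO_F.\]
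A \emph{box} is a set $\prod_j(a_j+b_jO_F)$ with $b_j\ne0$; Fesenko's measure of it is $\prod_j|b_j|$.

Smooth varieties are separated and of pure dimension. A \emph{gauge form} is a nowhere vanishing differential form of top degree. Over a local field, a gauge form $\omega$ defines Weil's measure $|\omega|$.

\section{Integration on affine varieties over $F$}

In this section $\Gamma$ is arbitrary and $K$ may be archimedean. Let $V$ be a smooth, irreducible, affine variety over $F$ of dimension $d$, with a gauge form $\omega$. Reducible varieties are treated one component at a time.

\begin{definition}
A \emph{model} of $V$ is a scheme $\cX=\Spec A$, where $A$ is a finitely generated $\roi$-subalgebra of $F[V]$ which spans $F[V]$ over $F$, such that the special fibre $\res\cX=\Spec A/\m A$ is integral and $\cX$ is smooth over $\roi$ at every point of $\res\cX$.
\end{definition}

\begin{example}
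Every point of $V(F)$ lies in $\cX(\roi)$ for some model $\cX$. Indeed, embed $V$ in $\mathbb{A}^N$ with the point at the origin. After a linear change of coordinates, the ideal of $V$ contains polynomials $g_j=x_j+(\text{higher terms})$, for $d<j\le N$, which generate it after inverting a polynomial $s$ with $s(0)=1$. Replace $g_j(x)$ by $c^{-1}g_j(cx)$ and $s(x)$ by $s(cx)$, with $\nu(c)$ large. In the new coordinates $g_j\equiv x_j$ and $s\equiv1$ modulo $\m[x]$. The Jacobian minor $\Delta=\det(\partial g_j/\partial x_k)_{j,k>d}$ is also congruent to $1$.

Let $A$ be the image of $\roi[x]$ in $F[V]$. The ring $\roi[x,1/s\Delta]/(g_{d+1},\dots,g_N)$ is smooth, hence torsion-free, so it equals $A[1/s\Delta]$. Thus $\Spec A$ is a model, with special fibre $\mathbb{A}^d$.
\end{example}

\begin{lemma}\label{lem_model}
Let $\cX=\Spec A$ be a model of $V$.
\begin{enumerate}
\item The local ring at the generic point of $\res\cX$ is the ring of a valuation $\nu_\cX$ on the function field of $V$, with value group $\Gamma$.
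\item If $\q\in\res\cX$ and $g\in A_\q\otimes F$ satisfies $\nu_\cX(g)\ge0$, then $g\in A_\q$.
\item There is a unique $\gamma\in\Gamma$ such that $t(-\gamma)\omega$ generates $\Omega^d_{\cX/\roi}$ on a neighbourhood of $\res\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
The local ring in (1) is a localisation of an \'etale algebra over the Gauss valuation ring of $F(x_1,\dots,x_d)$, so (A1) applies.

For (2), write $g=a/s$ with $a,s\in A$ and $s\notin\m A$. Since $cg\in A_\q$ for some non-zero $c\in\roi$, the class of $a$ in $A_\q/sA_\q$ is torsion. But $\res\cX$ is integral, so this quotient is flat over $\roi$ by (A2). Hence $a\in sA_\q$.

For (3), choose $\gamma$ so that $t(-\gamma)\omega$ is a generator at the generic point of $\res\cX$. At any $\q\in\res\cX$ it is $u$ times a generator, where $u$ is a unit of $A_\q\otimes F$ with $\nu_\cX(u)=0$. Apply (2) to $u$ and $u^{-1}$.
\end{proof}

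We call $\gamma$ the \emph{height} of $\cX$, and write $\res\omega$ for the gauge form on $\res\cX$ obtained by reducing $t(-\gamma)\omega$.

\begin{definition}
Let $f$ be a continuous, compactly supported, complex-valued function on $\res\cX(K)$. Its \emph{lift} is the function on $V(F)$ given by
\[f^\cX(x)=\begin{cases}f(\res x)&x\in\cX(\roi),\\0&\text{otherwise.}\end{cases}\]
Let $\cL(\cX)$ be the complex vector space of these lifts, and let $\cL(V)$ be the $\CG$-span of all the spaces $\cL(\cX)$.
\end{definition}

By Hensel's lemma $\cX(\roi)\to\res\cX(K)$ is surjective, so $f^\cX$ determines $f$. For the model $\Spec\roi[(x-a)t(-\gamma)]$ of the line, $f^\cX$ is the function $f^{a,\gamma}$ of \cite{M1}.

Write $\cX\preceq\cY$ if $\nu_\cX$ is non-negative on the coordinate ring of $\cY$. By lemma \ref{lem_model}(2), this holds exactly when the identity of $V$ extends to a morphism from a neighbourhood of $\res\cX$ to $\cY$. Such a morphism sends $\res\cX$ into $\res\cY$, so the relation is transitive.

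Call $\cX$ and $\cY$ \emph{equivalent} if $\cX\preceq\cY\preceq\cX$. They are then isomorphic near their special fibres. So they have the same $\roi$-points, special fibre, height and form $\res\omega$, and $\cL(\cX)=\cL(\cY)$.

\begin{proposition}\label{prop_independent}
The sum of the spaces $\cL(\cX)$, taken over equivalence classes of models, is direct.
\end{proposition}
\begin{proof}
Suppose that $\sum_{j=1}^nf_j^{\cX_j}=0$, where the models are pairwise inequivalent and no $f_j$ is zero. Renumber so that $\cX_1$ is maximal for $\preceq$.

For each $j>1$ there is a regular function $g_j$ on $\cX_j$ with $\nu_{\cX_1}(g_j)<0$. Choose $c_j\in\m$ such that $h_j=c_jg_j$ satisfies $\nu_{\cX_1}(h_j)=0$. By lemma \ref{lem_model}(2), $h_j$ is regular near $\res\cX_1$, and its restriction $\res h_j$ to $\res\cX_1$ is non-zero. If $x$ lies in both $\cX_1(\roi)$ and $\cX_j(\roi)$, then $h_j(x)\in c_j\roi$, and so $\res h_j(\res x)=0$.

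Now lift any point of $\res\cX_1(K)$ at which no $\res h_j$ vanishes, and evaluate the relation there. Only the first term survives, so $f_1$ vanishes at that point. Such points are dense in $\res\cX_1(K)$, because $\res\cX_1$ is smooth and irreducible. By continuity $f_1=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm_change}
There is a unique $\CG$-linear functional on $\cL(V)$ such that
\[\int_{V(F)}f^\cX\,|\omega|=X^\gamma\int_{\res\cX(K)}f\,|\res\omega|\]
for every model $\cX$, where $\gamma$ is its height. It has the following properties, for $\varphi\in\cL(V)$.
\begin{enumerate}
\item If $\tau:V'\to V$ is an isomorphism, then $\varphi\circ\tau\in\cL(V')$ and $\int(\varphi\circ\tau)\,|\tau^*\omega|=\int\varphi\,|\omega|$.
\item If $u\in F[V]^\times$, then $|u|\varphi\in\cL(V)$ and $\int\varphi\,|u\omega|=\int|u|\varphi\,|\omega|$.
\end{enumerate}
\end{theorem}
\begin{proof}
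The proposition defines the functional on the complex span of the lifts. Complex-valued functions which are independent over $\mathbb{C}$ remain so over $\CG$, so it extends to $\cL(V)$. An isomorphism carries models to models, which gives (1).

For (2), take $\varphi=f^\cX$ and write $u=t(\delta)u_0$ with $\delta=\nu_\cX(u)$. By lemma \ref{lem_model}(2), $u_0$ is a unit near $\res\cX$, and so $|u|f^\cX=X^\delta(|\res u_0|f)^\cX$. Replacing $\omega$ by $u\omega$ adds $\delta$ to the height and multiplies $\res\omega$ by $\res u_0$, so the two integrals agree.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Let $\tau$ be a polynomial automorphism of $F^d$ with Jacobian determinant $J\in F^\times$. Then $\int\varphi(\tau x)\,dx=|J|^{-1}\int\varphi(x)\,dx$ for all $\varphi\in\cL(\mathbb{A}^d)$.
\item Let $G$ be a smooth affine algebraic group over $F$. A left-invariant gauge form defines a non-zero left-invariant integral on $\cL(G)$, and $\int\varphi(xg)\,dx=|\det\Ad g|\int\varphi(x)\,dx$ for $g\in G(F)$.
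\end{enumerate}
\end{corollary}
\begin{proof}
Apply the theorem to $\tau$ and to translations. Right translation by $g$ pulls a left-invariant form back to $(\det\Ad g)^{-1}$ times itself.
\end{proof}

\section{Repeated integrals over $F$}\label{sec_obstruction}

From now on $K$ is non-archimedean. For the plane, \cite{M3} suggests that some failures of Fubini's theorem might be cured by enlarging the space of integrable functions on $F$. We show that in more variables no enlargement suffices.

\begin{theorem}\label{thm_obstruction}
Let $K$ have any characteristic.
\begin{enumerate}
\item There is $\Phi\in\cL(\mathbb{A}^4)$ with the following property. For all $z,w\in tO_F$ the integral $\phi(x)=\int\Phi(x,y,z,w)\,dy$ is defined for every $x$, but no linear extension $I$ of the integral on $\cL(\mathbb{A}^1)$ which obeys the rule $I(\phi(a\,\cdot))=|a|^{-1}I(\phi)$ can be defined on $\phi$.
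\item Let $\mathcal{R}$ be the ring of subsets of $F^3$ generated by the images of boxes under polynomial automorphisms. Fesenko's measure on boxes has no finitely additive $\mathrm{SL}_3(F)$-invariant extension to $\mathcal{R}$.
\end{enumerate}
Both statements remain true if values in an extension field of $\CG$ are allowed.
\end{theorem}
\begin{proof}
Put $P=\{x\in O_F:\nu(x)=0\}$, so that $P=O_F^\times\sqcup\pi P$. Since $1$ is the least positive element of $\Gamma$, an element $x\in O_F$ lies in $P$ if and only if $x^2\notin tO_F$. Also $tx^{-1}O_F\subset O_F$ for $x\in P$. Hence the set
\[T=\{(x,y)\in O_F^2: xy\in tO_F,\ x^2\notin tO_F\}\]
equals $\{(x,y):x\in P,\ y\in tx^{-1}O_F\}$.

For (1), let $\chi$ be the characteristic function of $O_F^2\times(tO_F)^2$, and put
\[\Phi(x,y,z,w)=\chi(x,y,z-xy,w)-\chi(x,y,z-xy,w-x^2).\]
This lies in $\cL(\mathbb{A}^4)$ by theorem \ref{thm_change}. For $z,w\in tO_F$ it equals $\Char{T}(x,y)$, so $\phi(x)=X|x|^{-1}\Char{P}(x)$. Therefore
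\[\phi(x)-q\,\phi(\pi^{-1}x)=X\Char{O_F^\times}(x).\]
Applying $I$ would give $0=X(1-q^{-1})$.

For (2), let $B=O_F^2\times tO_F$. Let $\sigma_1$ and $\sigma_2$ be the automorphisms which add $xy$ and $x^2$ respectively to the third coordinate. The set $S=T\times tO_F$ equals $(B\cap\sigma_1B)\setminus\sigma_2B$, so it belongs to $\mathcal{R}$. With $\delta(x,y,z)=(\pi x,\pi^{-1}y,z)$ we have
\[S=\delta S\sqcup(O_F^\times\times tO_F\times tO_F).\]
Invariance under $\delta$ would give $(1-q^{-1})X^2=0$.
\end{proof}

\section{Approximation of $F$ by local fields}

For the rest of the paper, $\Gamma$ is $\mathbb{Z}^r$ with the lexicographic order. This includes every non-archimedean local field of dimension $r+1$, of equal or mixed characteristic. The henselian assumption on $F$ is not used in this section.

\begin{definition}
Let $R$ be a finitely generated subring of $F$ containing $\pi$. A \emph{specialisation} of $R$ is a ring homomorphism $\theta:R\to L$ such that $L$ is a non-archimedean local field of the same characteristic as $F$, the residue field of $L$ has $q$ elements, and $\theta(\pi)$ is a prime of $L$.
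\end{definition}

\begin{proposition}\label{prop_specialise}
For every such $R$ and every finite set $S\subset R\cap O_F$, there is a specialisation $\theta:R\to L$ with $\theta(S)\subset O_L$.
\end{proposition}

In mixed characteristic we shall need an auxiliary ring, which is a form of the familiar ring of overconvergent Laurent series. Let $W$ be the ring of Witt vectors of $\mathbb{F}_q$. For $k\ge1$ put
\[A_k=W[[u,y]]/(p-u^ky).\]
This is a complete regular local ring of dimension two with parameters $u,y$, and $A_k/yA_k=\mathbb{F}_q[[u]]$. Map $A_k$ to $A_{k+1}$ by $u\mapsto u$, $y\mapsto uy$. Let $A^+$ be the direct limit and let $A=A^+[u^{-1}]$.

\begin{lemma}\label{lem_overconvergent}
$A$ is a henselian local ring with residue field $\mathbb{F}_q((u))$. The preimage of $\mathbb{F}_q[[u]]$ in $A$ is $A^+$. An element of $A$ whose residue is non-zero of order $a$ lies in $u^a(A^+)^\times$.
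\end{lemma}
\begin{proof}
Let $J\subset A^+$ be the direct limit of the ideals $yA_k$. Each pair $(A_k,yA_k)$ is henselian, hence so is $(A^+,J)$. The transition maps show that $J=uJ$, and $u$ is not a zero divisor in $A^+$. So $J$ is also an ideal of $A$, with $A^+/J=\mathbb{F}_q[[u]]$ and $A/J=\mathbb{F}_q((u))$. By (A3) the pair $(A,J)$ is henselian. The last two assertions follow because $J\subset A^+$ and $A^+$ is local.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop_specialise}]
We use induction on $r$, starting from the trivial case $r=0$, $F=K$.

For $r>0$, the localisation $D$ of $\roi$ at its smallest non-zero prime is a discrete valuation ring. Let $z$ be a prime of $D$. The residue field $F'$ of $D$ is a valuation field over $K$ with value group $\mathbb{Z}^{r-1}$, and $O_F$ is the preimage in $D$ of $O_{F'}$. Choose a finitely generated ring $R_0\subset D$ containing $z$, $\pi$ and $S$, with $R\subset R_0[z^{-1}]$. It suffices to find a specialisation $\theta$ of $R_0$ with $\theta(S)\subset O_L$ and $\theta(z)\ne0$.

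\emph{Equal characteristic.} Suppose that $D$ contains a prime field $k_0$. The extension $k_0[z]_{(z)}\subset D$ has ramification index one. Its residue extension is separable, as $k_0$ is perfect. Its extension of fraction fields is separable, as in characteristic $p$ the element $z$ is not a $p$-th power. By N\'eron's theorem (A4), the inclusion of $R_0$ factors as
\[R_0\to B\to D,\]
compatibly with $z$, where $B$ is a smooth $k_0[z]$-algebra.

Apply the inductive hypothesis to the image of $S$, and to the subring of $F'$ generated by the images of $R_0$ and of finitely many $k_0$-algebra generators of $B$. The resulting field $L$ has the characteristic of $k_0$. We therefore obtain a homomorphism $B\to L$ which sends $z$ to zero, $S$ into $O_L$, and $\pi$ to a prime.

This is an $L$-point of $\Spec B$, and $z$ is a submersion there. By the implicit function theorem there are $L$-points arbitrarily near it at which $z\ne0$. The conditions on $S$ and $\pi$ are open, so any sufficiently near such point gives $\theta$.

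\emph{Mixed characteristic.} Suppose that $F$ has characteristic zero and $F'$ has characteristic $p$. By Cohen's structure theorem the completion of $D$ is $C[Z]/(E)$, with $Z$ corresponding to $z$. Here $C$ is a discrete valuation ring with prime $p$ and residue field $F'$, and
\[E(Z)=Z^e+p(c_{e-1}Z^{e-1}+\dots+c_0),\qquad c_j\in C,\quad c_0\in C^\times.\]
By (A4), $C$ is a direct limit of smooth $\mathbb{Z}$-algebras. So there is a smooth $\mathbb{Z}$-algebra $B\to C$, in which the $c_j$ and $c_0^{-1}$ are defined, such that $R_0\to C[Z]/(E)$ factors through $B[Z]/(E)$ with $z\mapsto Z$. For $s\in S\cup\{\pi\}$ write the image of $s$ as $\sum_{j<e}s_jZ^j$, with $s_j\in B$. The elements $s$ and $s_0$ have the same image in $F'$.

The inductive hypothesis, applied to the image of $B$ in $F'$, gives a homomorphism $\beta:B\to\mathbb{F}_q((u))$. It sends $s_0$ into $\mathbb{F}_q[[u]]$ for $s\in S$, and it sends $\pi_0$ to an element of order one. Let $a$ be the order of $\beta(c_0)$.

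Since $B$ is smooth and $A$ is henselian, $\beta$ lifts to $B\to A$. This lift factors through $A_k[u^{-1}]$ for some $k$. Denote elements of $B$ and their images by the same letters. By lemma \ref{lem_overconvergent} we may increase $k$ so that
\[s_0\in A_k\quad(s\in S),\qquad\pi_0\in uA_k^\times,\qquad c_0\in u^aA_k^\times.\]
Now fix $k$, and choose an integer $M\ge1$ so large that $Me>k+a$ and, for all $j\ge1$ and $s\in S\cup\{\pi\}$,
\[c_ju^{Mj}\in u^{a+1}A_k,\qquad s_ju^{Mj}\in u^2A_k.\]
Since $p=u^ky$, there is a unit $\varepsilon\in A_k^\times$ such that
\[E(u^M)=u^{k+a}\bigl(\varepsilon y+u^{Me-k-a}\bigr).\]

The element $\varepsilon y+u^{Me-k-a}$ and $u$ together generate the maximal ideal of $A_k$. Hence
\[O_L=A_k/(\varepsilon y+u^{Me-k-a})\]
is a complete discrete valuation ring with prime $u$ and residue field $\mathbb{F}_q$. In this ring $p=-\varepsilon^{-1}u^{Me-a}\neq0$, so its fraction field $L$ has characteristic zero.

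As $E(u^M)=0$ in $L$, sending $Z$ to $u^M$ defines a homomorphism $\theta:R_0\to B[Z]/(E)\to L$. By the choice of $k$ and $M$, it sends $S$ into $O_L$, sends $\pi$ to a prime, and sends $z$ to $u^M\neq0$.
\end{proof}

We now assemble these specialisations. Let $\mathcal{I}$ be the set of finite subsets of $F$. For $i\in\mathcal{I}$, let $\langle i\rangle$ be the additive group generated by $i$, and let $H_i$ be its image in $F/O_F$. Choose a specialisation $\theta_i$, from a ring containing $i$ to a local field $L_i$, such that
\begin{enumerate}
\item[(a)] $\theta_i$ sends $\langle i\rangle\cap O_F$ into $O_{L_i}$;
\item[(b)] if $H_i$ is finite, the induced map $H_i\to L_i/O_{L_i}$ is injective.
\end{enumerate}
This is possible by the proposition. For (a), put generators of $\langle i\rangle\cap O_F$ in $S$. For (b), put $(\pi x)^{-1}$ in $S$ for a representative $x\in\langle i\rangle$ of each non-zero class.

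Fix an ultrafilter on $\mathcal{I}$ containing $\{i:x\in i\}$ for every $x\in F$. The phrase `almost all $i$' will refer to it.

\begin{definition}
Let $\bF$ and $\bO$ be the ultraproducts of the $L_i$ and the $O_{L_i}$. Let $\bR$ and $\bC=\bR(\sqrt{-1})$ be the ultrapowers of $\mathbb{R}$ and $\mathbb{C}$. The normalised absolute values of the $L_i$ define $|\cdot|:\bF\to\bR$.
\end{definition}

The map $x\mapsto(\theta_i(x))_i$ is a ring homomorphism $F\to\bF$, through which we regard $F$ as a subfield of $\bF$.

\begin{proposition}\label{prop_extension}
\begin{enumerate}
\item $F\cap\bO=O_F$, and $O_F/\pi^nO_F\to\bO/\pi^n\bO$ is an isomorphism for every $n\ge1$.
\item $\bO[\pi^{-1}]$ is the ring of a henselian valuation on $\bF$ extending $\nu$. Its residue field is $K$, its value group is divisible, and $\bO$ is the preimage of $O_K$.
\item Sending $X^\gamma$ to $|t(\gamma)|$ embeds $\CG$ in $\bC$. Under this embedding the absolute value of $\bF$ extends that of $F$.
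\end{enumerate}
\end{proposition}
\begin{proof}
By (a), $O_F\subset\bO$. If $x\in F\setminus O_F$, then $(\pi x)^{-1}\in\bO$. Since $\pi$ is not a unit of $\bO$, it follows that $x\notin\bO$. So the map in (1) is injective, and both sides have $q^n$ elements.

The valuation ring $\bO$ is henselian, hence so is its localisation $\bO[\pi^{-1}]$, whose maximal ideal is $\bigcap_n\pi^n\bO$. By (1) there are injections
\[O_K\to\bO/\textstyle\bigcap_n\pi^n\bO\to\varprojlim\bO/\pi^n\bO=O_K\]
whose composite is the identity. This identifies the residue field. The value group is ${}^*\mathbb{Z}/\mathbb{Z}$, where ${}^*\mathbb{Z}$ is the ultrapower of $\mathbb{Z}$, and this is divisible.

For $\gamma>0$ we have $t(\gamma)\in\pi^n\bO$ for all $n$, so $|t(\gamma)|$ is a positive infinitesimal. In a non-zero element of the group algebra, the term of least exponent therefore dominates the others. This gives the embedding. Finally, every element of $F^\times$ is $t(\gamma)\pi^j$ times a unit of $O_F$, and both absolute values send it to $X^\gamma q^{-j}$.
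\end{proof}

Thus $\bF$ is again a valuation field over $K$. Lifted functions, and boxes, are defined on $\bF$ by the same formulae as on $F$.

\section{Integration over $\bF$}

A variety $V$ over $\bF$ is defined over a finitely generated subring of $\bF$. Representatives for the generators give a homomorphism from this ring to $L_i$ for almost all $i$, and so give varieties $V_i$ over $L_i$. The set $V(\bF)$ is the ultraproduct of the sets $V_i(L_i)$. Morphisms and differential forms specialise in the same way. Smooth morphisms, \'etale morphisms and gauge forms remain such for almost all $i$, because these properties hold over a finitely generated ring. Two choices of the $V_i$ are canonically isomorphic for almost all $i$.

\begin{definition}
Let $V$ be a smooth variety over $\bF$ with a gauge form $\omega$. A function $\varphi:V(\bF)\to\bC$ is \emph{measurable} if there are Borel functions $\varphi_i:V_i(L_i)\to\mathbb{C}$ with $\varphi((x_i)_i)=(\varphi_i(x_i))_i$. It is \emph{integrable} if almost all the $\varphi_i$ are integrable, and then
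\[\int_{V(\bF)}\varphi\,|\omega|=\Bigl(\int_{V_i(L_i)}\varphi_i\,|\omega_i|\Bigr)_i\in\bC.\]
It is a \emph{test function} if almost all the $\varphi_i$ are locally constant with compact support. The space of test functions is denoted $\cS(V)$.
\end{definition}

The integral depends only on the function $\varphi$. Indeed, if $\varphi_i\ne\varphi_i'$ for almost all $i$, then points $x_i$ at which they differ define a point of $V(\bF)$ at which the two functions differ.

A measurable set is \emph{null} if its characteristic function has integral zero. A set is \emph{semialgebraic} if, on each member of a finite affine open cover, it is a finite Boolean combination of conditions $g(x)\in h(x)\bO$ with $g,h$ regular.

\begin{theorem}\label{thm_main}
Let $K$ be non-archimedean and $\Gamma=\mathbb{Z}^r$. The integral above has the following properties, for every smooth variety $V$ over $\bF$ of dimension $d$ with gauge form $\omega$.
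\begin{enumerate}
\item \emph{Products and positivity.} The measurable functions form a $\bC$-algebra, stable under absolute values and under pull-back by morphisms. It contains the characteristic functions of semialgebraic sets and the absolute values of regular functions. A measurable function dominated by an integrable one is integrable. The integral is $\bC$-linear and is non-negative on non-negative functions. Subvarieties of smaller dimension are null.

\item \emph{Change of variables.} If $\tau:V'\to V$ is \'etale and $\varphi$ is integrable for $\tau^*\omega$, then
\[\int_{V'(\bF)}\varphi\,|\tau^*\omega|=\int_{V(\bF)}\sum_{\tau(x)=y}\varphi(x)\,|\omega|.\]
For a unit $u$ on $V$ we have $\int\varphi\,|u\omega|=\int|u|\varphi\,|\omega|$ whenever either side is defined.

\item \emph{Fubini's theorem.} Let $\tau:V\to Y$ be a smooth morphism to a smooth variety with gauge form $\eta$. Let $\omega_y=\omega/\tau^*\eta$ be the induced gauge form on the fibre $V_y$. If $\varphi$ is integrable, then it is integrable on $V_y(\bF)$ for all $y$ outside a null set, the fibre integral is integrable on $Y(\bF)$, and
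\[\int_{V(\bF)}\varphi\,|\omega|=\int_{Y(\bF)}\Bigl(\int_{V_y(\bF)}\varphi\,|\omega_y|\Bigr)|\eta|.\]
If $\varphi\in\cS(V)$, then the fibre integral exists for every $y$ and belongs to $\cS(Y)$.

\item \emph{Agreement with the integral on $F$.} Suppose that $V$ and $\omega$ are defined over $F$. Let $\cX$ be a separated $\roi$-scheme of finite type whose generic fibre is open in $V$. Suppose that near $\res\cX$ it is smooth and $t(-\gamma)\omega$ generates $\Omega^d_{\cX/\roi}$. If $f$ is locally constant with compact support on $\res\cX(K)$, then its lift $f^\cX$ to $V(\bF)$ is a test function, and
\[\int_{V(\bF)}f^\cX\,|\omega|=X^\gamma\int_{\res\cX(K)}f\,|\res\omega|.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Each assertion of (1)--(3) holds over every $L_i$, by (A5) and elementary measure theory, and so holds in the ultraproduct. For (2) and (3), note that the fibre over $y=(y_i)_i$ specialises to the fibres over the $y_i$. The fibre integral of $\varphi$ is therefore the measurable function defined by the fibre integrals of the $\varphi_i$. These are Borel functions if we set them equal to zero where they diverge.

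It remains to prove (4). By a locally constant partition of unity, it suffices to find a compact open neighbourhood $\res U$ of each point of $\res\cX(K)$ such that (4) holds for all $f$ supported in $\res U$.

Lift the given point to $\cX(\roi)$. It has an affine open neighbourhood
\[\Spec\roi[x_1,\dots,x_N]/(g_{d+1},\dots,g_N)\]
on which $\det(\partial g_j/\partial x_k)_{j,k>d}$ is invertible and $t(-\gamma)\omega$ is a generator. Translate the lifted point to the origin, and use the linear part of $g_j$ as the coordinate $x_j$ for $j>d$. Then $g_j=x_j+(\text{higher terms})$, and
\[\omega=c\,h(x)\,dx_1\wedge\dots\wedge dx_d,\]
where $\nu(c)=\gamma$, $h\in\roi[x]$ and $h(0)=1$.

Now rescale all the coordinates, and the $g_j$, by a large power of $\pi$. This is a change of coordinates over $\roi=O_F[\pi^{-1}]$. It changes $c$ by a power of $\pi$, and afterwards
\[g_j\in x_j+\pi O_F[x],\qquad h\in1+\pi O_F[x].\]
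Let $\res U$ be the set of common zeros of the $\res g_j$ in $O_K^N$. By proposition \ref{prop_extension}(2), the $\bF$-points which reduce into $\res U$ are exactly the common zeros of the $g_j$ in $\bO^N$. They form the ultraproduct of the compact open sets $U_i\subset V_i(L_i)$ of common zeros in $O_{L_i}^N$.

A locally constant function $f$ on $\res U$ depends only on the class of $x$ modulo some $\pi^n$. By proposition \ref{prop_extension}(1), for almost all $i$ the finite ring $O_{L_i}/\pi^n$ is identified with $O_K/\pi^n$, compatibly with the coefficients of the $g_j$. So $f$ defines a locally constant function $\varphi_i$ on $U_i$. Extended by zero, these functions define $f^\cX$, which is therefore a test function.

By Hensel's lemma, the first $d$ coordinates identify $U_i$ with $O_{L_i}^d$, and they identify the set $\Sigma$ of common zeros modulo $\pi^n$ with $(O_{L_i}/\pi^n)^d$. The same holds over $K$. In both cases $|h|=1$. Hence
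\begin{align*}
\int\varphi_i\,|\omega_i|&=|\theta_i(c)|\,q^{-nd}\sum_{x\in\Sigma}f(x),\\
\int f\,|\res\omega|&=\bigl|\res{c\,t(-\gamma)}\bigr|_K\,q^{-nd}\sum_{x\in\Sigma}f(x).
\end{align*}
Proposition \ref{prop_extension}(3) completes the proof.
\end{proof}

The conjecture of \cite{M3} concerns the maps $\tau(x,y)=(x,y-h(x))$. Over $\bF$ we obtain the following more general statement.

\begin{corollary}
Let $f$ be a Schwartz--Bruhat function on $K^d$, with lift $f^0$ from the standard model $\mathbb{A}^d_{\roi}$. Let $\tau$ be a polynomial automorphism of $F^d$ with Jacobian determinant $J$. Then all $d!$ repeated integrals of $f^0\circ\tau$ over $\bF$ exist, with no exceptional points at any stage, and each equals $|J|^{-1}\int_{K^d}f$.
\end{corollary}
\begin{proof}
By parts (2) and (4) of the theorem, $f^0\circ\tau$ is a test function with the stated integral. Apply (3) to successive coordinate projections.
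\end{proof}

Let us see what becomes of the two obstructions. In the following examples $M\in{}^*\mathbb{Z}$ is the valuation of $t$, so that $X=q^{-M}$.

\begin{example}
Let $F$ be $\mathbb{F}_q((\pi))((t))$, or $\mathbb{Q}_p\{\{\pi\}\}$ with $t=p$. Morrow's counterexample is the characteristic function of
\[\{(x,y):x\in O_F,\ y-t^{-1}x^p\in O_F\}.\]
Integrating first in $y$ gives the value $1$. But each non-empty section in $x$ is a coset of $t\roi$, which has measure zero in \cite{M1}, so the other order gives $0$.

Now work over $\bF$, and put $m=\lceil M/p\rceil$. The map $x\mapsto x^p$ from $\bO$ to $\bO/t\bO$ is additive, with kernel $\pi^m\bO$. Each non-empty section in $x$ is therefore a coset of $\pi^m\bO$. Its measure is $q^{-m}$, which is a positive real multiple of $X^{1/p}$. The values of $y$ with non-empty section form $q^m$ cosets of $\bO$. So the second repeated integral is $q^{-m}q^m=1$.
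\end{example}

\begin{example}
Over $\bF$, the conditions defining the set $S$ of theorem \ref{thm_obstruction} allow $x$ to have any valuation $j\in{}^*\mathbb{Z}$ with $0\le j<M/2$. Each $j$ contributes $(1-q^{-1})X^2$, so $S$ has measure $\lceil M/2\rceil(1-q^{-1})X^2$. The map $\delta$ shifts both ends of this range, and $\delta S$ is no longer contained in $S$. Since $M=-\log_qX$, logarithms of $X$ occur as well as fractional powers.
\end{example}

The theorem has a consequence in which $\bF$ does not appear. A semialgebraic condition over $F$ makes sense over any valued extension $E$ of $F$ with residue field $K$, on replacing $O_F$ by $O_E$. Call two semialgebraic subsets of $\mathbb{A}^d$ \emph{equidecomposable} if, after removing a hypersurface from each, they can be cut into finitely many semialgebraic pieces which are matched by birational maps. Each map must be an open immersion on a Zariski open set containing its piece, with Jacobian in $O_E^\times$ on that piece. The data are to be defined over $F$ and valid over every such $E$.

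\begin{corollary}\label{cor_scissors}
Two equidecomposable finite disjoint unions of boxes have the same Fesenko measure in $\CG$.
\end{corollary}
\begin{proof}
Take $E=\bF$. Disjoint boxes remain disjoint over $\bF$. By parts (1) and (2) of theorem \ref{thm_main}, the two sets have the same measure in $\bC$. By (4) these measures are the images of the Fesenko measures, and $\CG\to\bC$ is injective.
\end{proof}

\section{Harmonic analysis}

We turn to the Fourier transform and to algebraic groups. Let $\psi$ be a character of $F$ which is trivial on $O_F$ but not on $\pi^{-1}O_F$. Every non-trivial good character in the sense of \cite{M1} has this form after scaling.

\begin{proposition}
Suppose that $F/O_F$ is a torsion group; this holds if $F$ has characteristic $p$, or if $\Gamma=\mathbb{Z}$ and $K$ has characteristic $p$. Then $\psi$ extends to a measurable character of $\bF$. The transform
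\[\hat\varphi(y)=\int_{\bF^d}\varphi(x)\psi(x\cdot y)\,dx\]
is an automorphism of $\cS(\mathbb{A}^d)$, and satisfies $\hat{\hat\varphi}(x)=\varphi(-x)$ and $\int|\hat\varphi|^2=\int|\varphi|^2$. For a Schwartz--Bruhat function $g$ on $K$,
\[\widehat{g^{a,\gamma}}(y)=X^\gamma\,\psi(ay)\,\hat g^{\,0,-\gamma}(y),\]
in agreement with \cite{M1}.
\end{proposition}
\begin{proof}
Each group $H_i$ is finite, so by condition (b) it embeds in the discrete group $L_i/O_{L_i}$. Extend $\psi|_{H_i}$ to a character $\psi_i$ of that group. The $\psi_i$ define a measurable character of $\bF$ which extends $\psi$. For almost all $i$ the character $\psi_i$ is non-trivial on $\pi^{-1}O_{L_i}$, so the normalised measure on $L_i$ is self-dual. Inversion and the Plancherel identity now follow from those over $L_i$.

By linearity it suffices to check the last formula when $g$ is the characteristic function of a coset of a fractional ideal. It then follows from the identity
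\[\widehat{\Char{b+c\bO}}(y)=|c|\,\psi(by)\Char{c^{-1}\bO}(y),\]
which holds over almost every $L_i$, and from the same identity over $K$.
\end{proof}

\begin{proposition}
Let $G$ be any smooth algebraic group over $F$, with a left-invariant gauge form.
\begin{enumerate}
\item $\cS(G)$ is an associative algebra under the convolution $(\varphi*\varphi')(g)=\int\varphi(x)\varphi'(x^{-1}g)\,dx$.
\item The hermitian form $\int\varphi\res{\varphi'}$ on $\cS(G)$, where the bar denotes complex conjugation, is positive definite and invariant under left translation.
\item Let $H$ be a smooth closed subgroup such that $G/H$ has an invariant gauge form. For compatible forms and $\varphi\in\cS(G)$,
\[\int_{G(\bF)}\varphi(g)\,dg=\int_{(G/H)(\bF)}\int_{H(\bF)}\varphi(gh)\,dh\,d(gH),\]
where the inner integral is zero outside the image of $G(\bF)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The convolution is the fibre integral of the test function $\varphi\otimes\varphi'$ along the multiplication map, which is smooth. So it is a test function by theorem \ref{thm_main}(3). By the same result, both triple convolutions equal the fibre integral along the multiplication $G^3\to G$. This proves (1).

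Invariance in (2) is a change of variables. If $\varphi\neq0$, then $\int|\varphi_i|^2>0$ for almost all $i$, which gives positivity. Part (3) is Fubini's theorem for the smooth morphism $G\to G/H$.
\end{proof}

\begin{example}
Let $U=\mathrm{GL}_2(\bO)$ have measure one, and let $a\in\pi O_F$ be non-zero. The characteristic function of $U\operatorname{diag}(a,1)U$ is a test function, with integral $(1+q^{-1})|a|^{-1}\in\CG$. If $\nu(a)>0$, this double coset contains infinitely many cosets of $U$. Such functions can nevertheless be convolved; compare the Hecke algebra of Kim and Lee \cite{KL}.
\end{example}

\section{Further work}\label{sec_further}

Two questions are left open.

\subsection*{The values of the refined measure}
On lifted functions the refined integral is canonical, but on general semialgebraic sets it depends on $\bF$. For example, let $F=\mathbb{F}_q((\pi))((t))$. The proof of proposition \ref{prop_specialise} allows $\theta_i(t)$ to be any sufficiently small non-zero element. The set $\{x:x^p-t\in t^2\bO\}$ has positive measure if the $\theta_i(t)$ are $p$-th powers, and is empty if their valuations are prime to $p$.

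I do not know whether $\bF$ can be chosen so that every bounded semialgebraic set over $F$ has measure in $\mathbb{R}(X^{1/n},\log X)$ for some $n$. The question is close to a well-known one. For $f\in\mathbb{F}_p[x_1,\dots,x_d]$, the measure of $\{x\in\bO^d:f(x)\in t\bO\}$ is the $M$-th coefficient of Igusa's Poincar\'e series of $f$. The rationality of that series in positive characteristic is recorded as open in \cite{N}. A formalised proof of resolution of singularities in positive characteristic has since been reported \cite{PS}; it is not used in this paper.

\subsection*{Other value groups}
The assumption $\Gamma=\mathbb{Z}^r$ enters theorem \ref{thm_main} only through proposition \ref{prop_specialise}. For general $\Gamma$ that proposition is a weak form of local uniformization. Any proof of it would extend the theorem to all the henselian valuation fields of \cite{M1} with non-archimedean residue field.

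\appendix
\section{Quoted results}

\begin{enumerate}
\item[(A1)] The localisation of an \'etale algebra over a valuation ring, at a prime over the maximal ideal, is a valuation ring with the same value group \cite[More on Algebra, Extensions of valuation rings]{St}.

\item[(A2)] Let $R\to R'$ be a flat local homomorphism, essentially of finite presentation. If $s\in R'$ is not a zero divisor in $R'/\mathfrak{m}_RR'$, then $R'/sR'$ is flat over $R$ \cite[11.3.7]{EGA}.

\item[(A3)] (Gabber's criterion.) A pair $(A,J)$ is henselian if and only if $1+J\subset A^\times$ and every polynomial $T^n(T-1)+a_nT^n+\dots+a_0$, with $n\ge1$ and all $a_j\in J$, has a root in $1+J$. In particular, the property depends only on the non-unital ring $J$. It holds for every proper ideal of a complete noetherian local ring, and it passes to direct limits \cite[More on Algebra, Henselian pairs]{St}.

\item[(A4)] (N\'eron.) Let $\Lambda\subset D$ be an extension of discrete valuation rings of ramification index one, inducing separable extensions of the fraction fields and of the residue fields. Then $D$ is a direct limit of smooth $\Lambda$-algebras \cite[\S4]{Ar}, \cite[Smoothing Ring Maps, N\'eron desingularization]{St}. If $\Lambda$ is a localisation of $\mathbb{Z}$ or of $k_0[z]$, the algebras may be taken smooth over that ring.

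\item[(A5)] Over a non-archimedean local field of any characteristic, Weil's measures satisfy $|u\omega|=|u||\omega|$ and are preserved by analytic isomorphisms. Subvarieties of smaller dimension are null. For a smooth morphism, the integral of an integrable function equals the integral of its fibre integrals. Integration along the fibres preserves locally constant functions of compact support. See \cite[chapter II]{We} and \cite[chapter 7]{Ig}.
\end{enumerate}

\end{document}
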